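\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\m{\mathcal}
\def\dfn{\stackrel{\mathrm{def}}{=}}
\def\Expt{\mathbb{E}}
\def\guess{\mathsf{G}}
\def\ind{\mathds{1}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\Var}{Var}

\title{The Best Question for an Arbitrary Unreliable Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Bob must find Alice's random variable $X$ by successive guesses. Beforehand he may ask an oracle, Carole, one question with $q$ possible answers, and he hears her answer through a noisy channel. For completely symmetric noise it is known that he should ask for the rank of $X$ modulo $q$. We treat arbitrary channels and find three regimes. For $q=2$ we solve the problem exactly, for every channel, every prior and every nondecreasing cost of the guessing time: an optimal question is a zigzag of variable slope, computable in polynomial time. For each fixed $q\geq 3$ the expected guessing time can be minimized efficiently to within any additive constant, but exact minimization is NP-hard, even for a fixed generic additive noise. For unrestricted $q$, Bob can efficiently come within half a guess of the optimum, and achieving any smaller constant is NP-hard. These results answer questions of Burin and Shayevitz and of Ardimanov, Shayevitz and Tamo.
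\end{abstract}

\section{Introduction and Main Results}

Alice draws a secret $X$ from a known distribution, and Bob names candidates one after another until he hits it. With no further information he should go from the most likely candidate to the least likely one~\cite{massey}. Burin and Shayevitz~\cite{BS} let Bob first put a yes/no question to an oracle, Carole, who lies with a fixed probability. They proved that the \emph{zigzag} question, which asks for the parity of the rank of $X$, is within a quarter of a guess of optimal. Ardimanov, Shayevitz and Tamo~\cite{AST} then proved that it is exactly optimal. Both arguments depend on the symmetry of Carole's lies. The problem posed at the end of~\cite{BS} is to find the best question when the channel is asymmetric, when the question is multiple-choice, or both. That is the problem we address.

Without symmetry, the form of the known solution is lost. The zigzag depends only on the order of the probabilities, and it is optimal for all costs at once. For an asymmetric binary channel, different costs can call for different questions (Example~\ref{ex:Z}), and every question based on the order alone wastes, for some prior, a number of guesses linear in the alphabet size (Theorem~\ref{thm:zigzag}). One is left with an optimization over exponentially many partitions, which was formulated in~\cite{BS} as a maximum cut problem. We show that for yes/no questions it is in fact a convex problem, and that a third possible answer makes it NP-hard.

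We now give the definitions. Let $X$ take values in $[N]=\{1,\ldots,N\}$ with probabilities $p_1\geq\cdots\geq p_N\geq 0$. Let $W(y|a)$ be a channel from a set $\m{A}$ of $q$ answers to a finite set $\m{Y}$. A \emph{question} is a map $\phi:[N]\to\m{A}$. Bob observes $Y\sim W(\cdot|\phi(X))$ and then chooses his order of guessing. If he succeeds on the $k$th guess he pays $f(k)$, where the \emph{cost} $f$ is nondecreasing. We write $\guess^f_\phi$ for his minimal expected payment, and set
\begin{align}
\guess^f_{\opt}\dfn\min_\phi \guess^f_\phi .
\end{align}
The superscript is omitted for the expected guessing time, $f(k)=k$. In statements about running time, all data are rational numbers written in binary.

Our first result concerns yes/no questions, $\m{A}=\{0,1\}$. A \emph{zigzag flip} of $\phi$ selects symbols $i_1<\cdots<i_k$ along which the values of $\phi$ alternate, and reverses these values.

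\begin{theorem}[two answers: exact solution]\label{thm:binary}
Let $q=2$, and let the channel, the prior and the cost be arbitrary.
\begin{enumerate}[(i)]
\item $\guess^f_{\opt}$ is the minimum of the convex piecewise linear function~\eqref{eq:Rx} over all real sequences $0=x_0,x_1,\ldots,x_N$ with increments in $[0,1]$. For every minimizer $x$ and every $u\in[0,1)$, the question
\begin{align}\label{eq:round}
\phi_{x,u}(i)\dfn\lfloor x_i+u\rfloor-\lfloor x_{i-1}+u\rfloor
\end{align}
is optimal. An optimal question can be computed from $(W,p,f)$ in polynomial time.
\item A question is optimal if and only if no zigzag flip lowers its cost.
\end{enumerate}
\end{theorem}

The ordinary zigzag is the case $x_i=i/2$, $u=1/2$ of~\eqref{eq:round}.

For $q\geq 3$ we first consider additive noise, as in~\cite{AST}. Here $\m{A}=\m{Y}$ is an abelian group of order $q$, and $W(y|a)=w_{y-a}$ for a distribution $w$ with support $S$. Let $\sigma_1\geq\cdots\geq\sigma_{qN}$ be the numbers $p_iw_s$ in descending order. The relaxation bound of~\cite{AST} is
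\begin{align}\label{eq:AST}
\guess^f_{\opt}\geq \mathsf{L}^f\dfn\sum_{k=1}^{qN}f(\lceil k/q\rceil)\,\sigma_k .
\end{align}
It is attained when the noise is completely symmetric. Whether its tightness can be tested in time polynomial in $N$ was left open there. We use two genericity conditions.
\begin{enumerate}
\item[(G1)] $|S|\geq 3$, and for $r,r',s,s'\in S$, the equality $w_r/w_{r'}=w_s/w_{s'}$ implies $r-r'=s-s'$.
\item[(G2)] The ratios $w_s/w_{s'}$, $s,s'\in S$, are not all integer powers of one real number.
\end{enumerate}
Both hold outside a null set of noise distributions. For instance, they hold when the $w_s$ are proportional to distinct primes.

\begin{theorem}[three or more answers: hardness]\label{thm:hard}
Fix a rational additive noise on a group of order $q\geq 3$ that satisfies (G1), and also (G2) if $q\geq 4$. Fix any strictly increasing cost $f$. Given a prior, it is NP-complete to decide whether $\guess^f_{\opt}=\mathsf{L}^f$, and it is NP-hard to find an optimal question.
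\end{theorem}

For ternary additive noise of full support this yields a dichotomy: either the rank modulo $3$ is always an optimal question, or the problem is NP-hard (Corollary~\ref{cor:ternary}). Our last main result determines how close to the optimum Bob can efficiently come on a general channel. We set $p_{N+1}=0$.

\begin{theorem}[arbitrary channels: approximation]\label{thm:approx}
Let both the channel and the prior be given as input.
\begin{enumerate}[(i)]
\item For any $0\leq h\leq N$, in time $q^h$ times a polynomial one can find a question with
\begin{align}
\guess_\phi\leq\guess_{\opt}+\frac{q^2p_{h+1}}{2}\leq \guess_{\opt}+\frac{q^2}{2(h+1)} .
\end{align}
\item In polynomial time one can find a question with $\guess_\phi\leq\guess_{\opt}+\frac12$.
\item For every $\varepsilon>0$ it is NP-hard to distinguish $\guess_{\opt}=1$ from $\guess_{\opt}\geq\frac32-\varepsilon$, provided $\varepsilon<\frac12$. Hence the constant $\frac12$ in (ii) cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.
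\end{enumerate}
\end{theorem}

\subsection{Related Work}

Guesswork was introduced by Massey~\cite{massey}. Arikan~\cite{arikan} added side information and related the guessing moments to R\'enyi entropy and to sequential decoding. The problem of choosing the side information through a noisy question is due to Burin and Shayevitz~\cite{BS}, who also connected it to the cutoff rate with feedback, studied by Bunte and Lapidoth~\cite{BL}. Weinberger and Shayevitz~\cite{WS} considered the variant in which the noise acts before the question is answered.

The closest work is~\cite{AST}. Besides settling the binary symmetric channel for all nondecreasing costs, it shows that the rank modulo $q$ is optimal for completely symmetric noise. For asymmetric binary channels it gives a polynomial-time algorithm when the lying probabilities are sufficiently small. Theorem~\ref{thm:binary} removes this restriction and allows any output alphabet. For other additive noises, \cite{AST} offers evidence of hardness, by showing that general systems of modular difference disequations, a type of constraint arising in its method, are NP-hard to solve. To prove Theorem~\ref{thm:hard} we must realize a hard system using only the freedom to choose a prior.

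Barman and Fawzi~\cite{BF} studied the corresponding algorithmic problem for the probability that the first guess is correct, with a uniform prior. They showed that $1-1/e$ is the best efficiently achievable approximation ratio.

Several of our tools come from combinatorial optimization. Rounding with a common offset, and optimality tests of the kind in Theorem~\ref{thm:binary}(ii), belong to the theory of multimodular and $L^\natural$-convex functions~\cite{hajek,murota}. What is new is that guesswork has this structure for every binary-input channel. Quadratic relaxation was used for guesswork in~\cite{BS}, and its combination with independent rounding follows Skutella's algorithm for scheduling~\cite{skutella}. Rounding with bounded prefix error is the chairman assignment problem~\cite{tijdeman}. The channel in Theorem~\ref{thm:approx}(iii) is built from Feige's partition systems~\cite{feige}, which also underlie the hardness result of~\cite{BF} and a related result for congestion games~\cite{PG}.

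\subsection{Organization}
Section~\ref{sec:binary} develops a convex formulation, valid for all $q$, and solves the binary case. Section~\ref{sec:multi} proves Theorems~\ref{thm:hard} and~\ref{thm:approx}. Section~\ref{sec:additional} identifies the binary channels for which the ordinary zigzag is optimal, and draws consequences for several questions.

\section{Binary Case}\label{sec:binary}

\subsection{A Convex Formulation}
In this subsection $q$ is arbitrary. Let $F:[0,N]\to\mathbb{R}$ be the piecewise linear function with $F(k)=f(1)+\cdots+f(k)$ at the integers, $F(0)=0$. It is convex because $f$ is nondecreasing. For a question $\phi$, an output $y$ and a level $t>0$, define
\begin{align}
n_y(t)\dfn\left|\{i: p_iW(y|\phi(i))\geq t\}\right| .
\end{align}

\begin{lemma}[Level formula]\label{lem:level}
For every question $\phi$,
\begin{align}\label{eq:level}
\guess^f_\phi=\sum_{y}\int_0^\infty F(n_y(t))\,dt .
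\end{align}
\end{lemma}
\begin{proof}
Fix $y$, and let $b_1\geq\cdots\geq b_N$ be the numbers $p_iW(y|\phi(i))$ in descending order. By the rearrangement inequality Bob should guess in this order, so $y$ contributes $\sum_kf(k)b_k$ to his expected payment. Now substitute $b_k=\int_0^\infty\ind(n_y(t)\geq k)\,dt$.
\end{proof}

For $f(k)=k$ we have $F(k)=(k+k^2)/2=k+\binom k2$ at the integers. Since $\sum_y\int n_y(t)\,dt=1$, the lemma gives
\begin{align}
\guess_\phi&=\frac12+\frac12\sum_y\int_0^\infty n_y(t)^2\,dt\label{eq:quad}\\
&=1+\sum_{i<j}\sum_y\min\{p_iW(y|\phi(i)),\,p_jW(y|\phi(j))\} .\label{eq:pairs}
\end{align}

\begin{example}[\emph{One-sided lies}]\label{ex:Z}
Suppose that Carole always reports a $0$ correctly, and turns a $1$ into a $0$ with probability $1/2$. Let $p=(8,4,2,1)/15$. In~\eqref{eq:pairs} a pair $i<j$ contributes $p_j/2$ if $(\phi(i),\phi(j))=(0,1)$, and $p_j$ otherwise. The two zigzags $0101$ and $1010$ have expected guessing times $46/30$ and $50/30$. The unique optimal question is $0111$, with $45/30$. However, the probability of needing more than two guesses is $4/30$ for $0111$ and only $3/30$ for $0011$. So no question is optimal for all costs.
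\end{example}

A \emph{fractional question} is a nonnegative matrix $\xi=(\xi_{i,a})$ with $\sum_a\xi_{i,a}=1$ for each $i$. It splits each symbol into pieces that may receive different answers. Define
\begin{align}\label{eq:R}
n^\xi_y(t)\dfn\sum_{i,a}\xi_{i,a}\ind(p_iW(y|a)\geq t),\qquad
R(\xi)\dfn\sum_y\int_0^\infty F(n^\xi_y(t))\,dt .
\end{align}
The function $R$ is convex. Ordinary questions are the integer matrices $\xi$, and on these $R$ equals $\guess^f_\phi$. For each $y$ the integral is a sum over at most $qN$ intervals of levels, which do not depend on $\xi$. Moreover, $F$ is a maximum of $N$ affine functions. Minimizing $R$ is therefore a linear program of polynomial size.

\subsection{Proof of Theorem~\ref{thm:binary}}
Let $\m{A}=\{0,1\}$. We describe a fractional question by its partial sums $x_k=\sum_{i\leq k}\xi_{i,1}$. These are exactly the sequences in the theorem. Let
\begin{align}
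k_a=k_a(y,t)\dfn|\{i:p_iW(y|a)\geq t\}| .
\end{align}
Since the prior is sorted, the set being counted is $\{1,\ldots,k_a\}$. Thus $n^\xi_y(t)=x_{k_1}+(k_0-x_{k_0})$, and
\begin{align}\label{eq:Rx}
R(x)=\sum_y\int_0^\infty F\left(k_0+x_{k_1}-x_{k_0}\right)dt .
\end{align}
Each term depends only on the difference of two coordinates of $x$. This is the property that is special to $q=2$.

\begin{lemma}[Lossless rounding]\label{lem:round}
For every such sequence $x$ and every $u\in[0,1)$, the map $\phi_{x,u}$ takes values in $\{0,1\}$. Moreover,
\begin{align}\label{eq:lossless}
\int_0^1\guess^f_{\phi_{x,u}}\,du=R(x) .
\end{align}
\end{lemma}
\begin{proof}
For real $a,b$, the integer $\lfloor a+u\rfloor-\lfloor b+u\rfloor$ differs from $a-b$ by less than one, so it equals $\lfloor a-b\rfloor$ or $\lceil a-b\rceil$. This gives the first claim. Its average over $u$ is $a-b$, because $\int_0^1\lfloor a+u\rfloor\,du=a$. The partial sums of $\phi_{x,u}$ are $\lfloor x_k+u\rfloor$. Since $F$ is affine between consecutive integers,
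\begin{align}
\int_0^1F\left(k_0+\lfloor x_{k_1}+u\rfloor-\lfloor x_{k_0}+u\rfloor\right)du=F(k_0+x_{k_1}-x_{k_0}) .
\end{align}
Integrating over $t$ and summing over $y$ proves~\eqref{eq:lossless}.
\end{proof}

Let $x$ minimize $R$. Then $R(x)\leq\guess^f_{\opt}$, while the integrand in~\eqref{eq:lossless} is at least $\guess^f_{\opt}$. Hence $R(x)=\guess^f_{\opt}$, and $\phi_{x,u}$ is optimal for almost every $u$. The map $u\mapsto\phi_{x,u}$ is a right-continuous step function, so this holds for every $u$. A minimizer is found by linear programming. This proves (i).

For (ii), an optimal question clearly admits no improving flip. Conversely, let $\phi$ be suboptimal, with partial sums $x$, and let $x^*$ minimize $R$. Put $\tilde x=x+(x^*-x)/(2N+1)$. By convexity $R(\tilde x)<R(x)$, so by Lemma~\ref{lem:round} some $\psi=\phi_{\tilde x,u}$ is strictly better than $\phi$. Since $|\tilde x_k-x_k|<1/2$, the integers $d_k=\lfloor\tilde x_k+u\rfloor-x_k$ all lie in $\{0,1\}$ if $u\geq1/2$, and all lie in $\{-1,0\}$ otherwise. In both cases the nonzero increments $d_i-d_{i-1}=\psi(i)-\phi(i)$ alternate in sign. Thus $\psi$ is a zigzag flip of $\phi$. \qed

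\section{Multiple-Choice Case}\label{sec:multi}

In Subsections~\ref{sub:perfect}--\ref{sub:hard} the noise is additive. We first express equality in~\eqref{eq:AST} as a balance condition at every level. We then show that a group of $q$ symbols with nearly equal probabilities can store an element of $\m{A}$, and that the balance condition can copy and compare stored elements. This is enough to encode graph coloring.

\subsection{Perfect Questions}\label{sub:perfect}
An integer vector is \emph{balanced} if any two of its entries differ by at most one. A question is \emph{perfect} if the vector $n(t)=(n_y(t))_{y\in\m{A}}$ is balanced for all $t>0$. This property can be checked in polynomial time, and it is unaffected by rescaling the prior.

\begin{lemma}\label{lem:perfect}
Every question satisfies $\guess^f_\phi\geq\mathsf{L}^f$, with equality if $\phi$ is perfect. If $f$ is strictly increasing, equality holds only if $\phi$ is perfect.
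\end{lemma}
\begin{proof}
The sum $T(t)=\sum_yn_y(t)=|\{k:\sigma_k\geq t\}|$ does not depend on $\phi$. By convexity,
\begin{align}
\sum_yF(n_y(t))\geq qF(T(t)/q)=\sum_{k\leq T(t)}f(\lceil k/q\rceil),
\end{align}
and the right side integrates to $\mathsf{L}^f$. Equality holds at $t$ exactly when all the $n_y(t)$ lie in an interval on which $F$ is affine. This is implied by balance, and is equivalent to it when $f$ is strictly increasing. Finally, $n(\cdot)$ is a left-continuous step function, so it takes each of its values on a set of positive measure.
\end{proof}

Let $e_a$, $a\in\m{A}$, be the unit vectors, and let $\theta_s$ be the coordinate shift $\theta_se_a=e_{a+s}$. Then
\begin{align}\label{eq:shift}
n(t)=\sum_{s\in S}\theta_s\,c(t/w_s),\qquad\text{where}\quad c(\tau)\dfn\sum_{i:\,p_i\geq\tau}e_{\phi(i)} .
\end{align}
We write $z\equiv z'$ if $z-z'$ is a constant vector. Balance is preserved by $\equiv$ and by shifts. If a balanced vector $z$ has coordinate sum congruent to $0$, $1$ or $-1$ modulo $q$, then respectively $z\equiv0$, $z\equiv e_a$ or $z\equiv-e_a$ for some $a$.

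\subsection{A Token Formulation}
Assume (G1). In particular, the positive $w_s$ are distinct. A \emph{site} is a positive rational number, and a \emph{window} is a set of sites of the form $\{t/w_s:s\in S\}$. Two distinct sites are \emph{adjacent} if they share a window, that is, if their ratio is some $w_s/w_{s'}$. By (G1), the formula
\begin{align}
\delta(w_s/w_{s'})\dfn s'-s
\end{align}
defines a function on these ratios.

A \emph{token} has a site and a sign $\pm1$. A \emph{schedule} is a sequence of $J$ events, each of which is the birth or the death of one token. Every token is born once and later dies, and tokens that are alive together have different sites. Time $j$ refers to the moment just after the $j$th event. A schedule is \emph{clean} if, at all times,
\begin{enumerate}[(a)]
\item every window contains at most two live tokens, and
\item every live token lies in a window that contains no other live token.
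\end{enumerate}
A labeling of the tokens by elements of $\m{A}$ is \emph{valid} if any two tokens that are alive together at adjacent sites $v,v'$ have labels $a,a'$ with
\begin{align}\label{eq:valid}
a=a'+\delta(v'/v)\quad\text{if their signs differ},\qquad
a\neq a'+\delta(v'/v)\quad\text{if their signs agree}.
\end{align}

\begin{lemma}[Realization]\label{lem:realize}
From a clean schedule one can compute in polynomial time a prior that has a perfect question if and only if the schedule has a valid labeling.
\end{lemma}
\begin{proof}
Call a window \emph{relevant} if it contains the site of some token, and let $\m{V}$ be the finite union of the relevant windows. Choose a rational $\epsilon>0$ such that $1-J\epsilon>v'/v$ for all $v'<v$ in $\m{V}$. This can be done with polynomially many digits. Put $\gamma_j=1-j\epsilon$.

Each token creates $q$ symbols. A positive token creates one symbol at its birth and $q-1$ at its death. A negative token creates $q-1$ at its birth and one at its death. In both cases we call the symbol created by itself the \emph{lone} symbol. A symbol created at site $v$ by the $j$th event has weight $v\gamma_j$. The prior is proportional to these weights, and we work with the weights directly.

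Fix a question $\phi$. Let $z_j(v)$ be the sum of $e_{\phi(i)}$ over the symbols created at $v$ by the first $j$ events. By the choice of $\epsilon$,
\begin{align}\label{eq:cz}
c(v\gamma_j)=z_j(v)+\sum_{v'>v}z_J(v'),\qquad v\in\m{V} .
\end{align}
Every nonzero value of $n(\cdot)$ is attained at a level $p_iw_s$. Each such level has the form $t\gamma_j$, where $t$ defines a relevant window. Hence, by~\eqref{eq:shift}, $\phi$ is perfect if and only if the vector
\begin{align}\label{eq:window}
n(t\gamma_j)=\sum_{s\in S}\theta_s\,c(\gamma_j\,t/w_s)
\end{align}
is balanced for every relevant window and every time $j$.

Say that $\phi$ \emph{represents} a labeling if, for all $j$ and $v$, we have $z_j(v)\equiv0$ when no token is alive at $v$, and $z_j(v)\equiv\pm e_a$ when a token of sign $\pm1$ and label $a$ is alive there. Every labeling is represented by some question: give the lone symbol of each token its label as the answer, and give its other $q-1$ symbols the remaining answers, one each.

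Suppose that $\phi$ represents a labeling. Then $z_J\equiv0$ at all sites, so $c(v\gamma_j)\equiv z_j(v)$. If a window contains at most one live token, then~\eqref{eq:window} is balanced. If it contains two, at $t/w_s$ and $t/w_{s'}$ with labels $a$ and $a'$, then~\eqref{eq:window} is equivalent to $\pm e_{a+s}\pm e_{a'+s'}$. For different signs this is balanced exactly when $a+s=a'+s'$. For equal signs it is balanced exactly when $a+s\neq a'+s'$. By (a), we conclude that $\phi$ is perfect if and only if the labeling is valid.

It remains to show that every perfect $\phi$ represents a labeling. We first claim that $z_J(v)\equiv0$ for all $v$. Otherwise take the largest site $v$ where this fails, and the window whose smallest site is $v$. By~\eqref{eq:cz}, at time $J$ the vector~\eqref{eq:window} is equivalent to a shift of $z_J(v)$. So $z_J(v)$ is balanced. Its coordinate sum is a multiple of $q$, and hence $z_J(v)\equiv0$, a contradiction. It follows that $c(v\gamma_j)\equiv z_j(v)$ for all $j$ and all $v\in\m{V}$.

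We now establish the required form of $z_j$ by induction on $j$, starting from $z_0=0$. Let the $j$th event concern a token at $v$. Only $z(v)$ changes. By (b), choose a window in which this token is the only live one, at time $j$ if the event is a birth and at time $j-1$ if it is a death. By induction, all other sites of this window have $z_j\equiv0$. Therefore $z_j(v)$ is balanced. After a death its coordinate sum is a multiple of $q$, so $z_j(v)\equiv0$. After a birth the sum is congruent to the sign of the token, so $z_j(v)\equiv\pm e_a$ with that sign, and we give the token the label $a$. The vector $z(v)$ then stays unchanged until the token dies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sub:hard}
By Lemma~\ref{lem:perfect}, the decision problem asks whether a perfect question exists, so it is in NP. An optimal question is perfect whenever a perfect one exists, so finding an optimal question is at least as hard. By Lemma~\ref{lem:realize} it suffices to reduce an NP-hard problem to the labeling of clean schedules.

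We reduce from $q$-colorability of a graph, which we may take to have no isolated vertices. This problem is NP-hard for each $q\geq3$, and for $q=3$ it remains so on planar graphs~\cite{GJS}. If $q\geq4$, number the vertices $1,2,\ldots$ and order the edges arbitrarily. If $q=3$, we take the graph to be planar and use the order given by the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:planar}
For a planar graph one can number the vertices and order the edges, in polynomial time, so that for every edge $\{\alpha,\beta\}$ no vertex strictly between $\alpha$ and $\beta$ belongs to both an earlier and a later edge.
\end{lemma}

\emph{Constants.} Let $w_{\max}$ and $w_{\min}$ be the largest and smallest positive noise probabilities, and let $\lambda=w_{\max}/w_{\min}$. Adjacent sites differ by a factor of at most $\lambda$. For a third element $s\in S$ put $\mu=w_{\max}/w_s$ and $\nu=w_s/w_{\min}$. Then
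\begin{align}\label{eq:triangle}
1<\mu,\nu<\lambda,\qquad\mu\nu=\lambda,\qquad\delta(\mu)+\delta(\nu)=\delta(\lambda) .
\end{align}
If $q=3$, there is one choice of $s$, and we set $k=1$. If $q\geq4$, by (G2) we can choose $s$ so that $\log\mu/\log\lambda$ is irrational. The sets $\mu^k\lambda^{\mathbb{Z}}$, $k\geq1$, are then pairwise disjoint. So there is an odd $k\geq1$ for which $\mu^k\lambda^{\mathbb{Z}}$ contains none of the finitely many ratios $w_r/w_{r'}$, including $1$. In both cases let $D=k+5$, an even number. These constants depend only on the noise.

\emph{The schedule.} We process the edges in order, one per round. Each vertex $\alpha$ has a positive token at site $\lambda^{D\alpha}$. It is born just before the round of its first edge and dies just after the round of its last edge.

For an edge with endpoints $\alpha<\beta$, consider the sites $\lambda^{D\alpha}=v_0<v_1<\cdots<v_m=\lambda^{D\beta}$ whose successive ratios are
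\begin{align}\label{eq:walk}
\lambda,\ \lambda,\ \underbrace{\mu,\ldots,\mu}_{k},\ \underbrace{\lambda,\ldots,\lambda}_{D(\beta-\alpha)-k-4},\ \underbrace{\nu,\ldots,\nu}_{k},\ \lambda,\ \lambda .
\end{align}
The number of steps $m=D(\beta-\alpha)+k$ is odd. The round of this edge uses new tokens $1,\ldots,m-1$, called \emph{messengers}. Messenger $i$ has site $v_i$ and sign $(-1)^i$. First messenger $1$ is born. Then, for $i=2,\ldots,m-1$ in turn, messenger $i$ is born and messenger $i-1$ dies. Finally messenger $m-1$ dies. There are polynomially many events, and each site is a product of polynomially many fixed rationals.

\emph{The schedule is clean.} We claim that no messenger is at or adjacent to the site of a live vertex token, except for the adjacent pairs $(v_0,v_1)$ and $(v_{m-1},v_m)$. For the vertices $\alpha$ and $\beta$ this follows from the first two and the last two steps of~\eqref{eq:walk}. Vertices outside $[\alpha,\beta]$ are at least a factor $\lambda^D$ away. Now consider a vertex strictly between $\alpha$ and $\beta$. If $q=3$, it is not alive during the round, by Lemma~\ref{lem:planar}. If $q\geq4$, the sites $v_i$ with $k+2\leq i\leq m-k-2$ lie in $\mu^k\lambda^{\mathbb{Z}}$, so they are neither equal nor adjacent to a power of $\lambda$. The other sites $v_i$ are within a factor $\lambda^{k+2}$ of $v_0$ or $v_m$, and so are at least a factor $\lambda^3$ away from the vertex. This proves the claim.

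Vertex tokens are never adjacent to each other, and only consecutive messengers are alive together. Thus the pairs of adjacent tokens that are alive together are exactly the consecutive pairs $(v_{i-1},v_i)$ of each round. No three live tokens are pairwise adjacent, which gives (a).

For (b), consider first a messenger with $2\leq i\leq m-2$. At any time it has at most one live neighbor. That neighbor is missing either from the window whose largest site is $v_i$ or from the window whose smallest site is $v_i$. Any other token, at a site $v$, has live neighbors only at $v\lambda^{\pm1}$. The window with $t=vw_s$ contains $v$ and lies in $[v/\mu,v\nu]$, so it contains neither of these sites.

\emph{Valid labelings are colorings.} In the round of $\{\alpha,\beta\}$, the signs differ across each of the first $m-1$ steps and agree across the last, because $m$ is odd. By~\eqref{eq:valid}, the label $a_\alpha$ of the vertex $\alpha$ determines the labels of all the messengers, and the remaining condition is
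\begin{align}
a_\alpha\neq a_\beta+\sum_{i=1}^m\delta(v_i/v_{i-1})=a_\beta+D(\beta-\alpha)\,\delta(\lambda),
\end{align}
where we used~\eqref{eq:triangle}. So the vertex labels extend to a valid labeling if and only if $\alpha\mapsto a_\alpha+D\alpha\,\delta(\lambda)$ is a proper coloring of the graph by the $q$ elements of $\m{A}$. \qed

\begin{corollary}[Ternary dichotomy]\label{cor:ternary}
Consider additive noise on $\mathbb{Z}_3$ with positive rational probabilities, and a strictly increasing cost. If two of the probabilities are equal, then $\phi(i)=i\bmod3$ is optimal for every prior. Otherwise, finding an optimal question is NP-hard.
\end{corollary}
\begin{proof}
The first statement is from~\cite{AST}. To see it here, shift the output so that $w_1=w_2$. Then~\eqref{eq:shift} gives $n(t)\equiv c(t/w_0)-c(t/w_1)$. Up to sign, this vector counts the residues in an interval of integers, so it is balanced. If instead $w_r>w_{r'}>w_{r''}$, the only possible coincidence among the ratios larger than one is $w_r/w_{r'}=w_{r'}/w_{r''}$. Any three distinct elements of $\mathbb{Z}_3$ satisfy $r-r'=r'-r''$, so (G1) holds and Theorem~\ref{thm:hard} applies.
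\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}
The channel is again arbitrary. For a fractional question put
\begin{align}
Q(\xi)\dfn\frac12+\frac12\|n^\xi\|^2,\qquad\text{where}\quad\langle n,n'\rangle\dfn\sum_y\int_0^\infty n_y(t)n'_y(t)\,dt .
\end{align}
By~\eqref{eq:quad}, $Q$ equals $\guess_\phi$ on ordinary questions. It is a convex quadratic function with rational coefficients, so it can be minimized exactly over a rational polytope in polynomial time~\cite{KTK}.

\begin{proof}[Proof of (i)]
Try all $q^h$ ways of assigning answers to the first $h$ symbols. For each, let $\xi$ minimize $Q$ over the fractional questions that extend it, and round $\xi$ as described below. Output the best question obtained. For at least one assignment we have $Q(\xi)\leq\guess_{\opt}$.

Consider the polytope of fractional questions $\xi'$ such that, for all $k$ and $a$, the sum $\sum_{i\leq k}\xi'_{i,a}$ lies between the floor and the ceiling of $\sum_{i\leq k}\xi_{i,a}$. It contains $\xi$. Apart from nonnegativity, its constraints are integer bounds on sums over two laminar families, namely the rows and the initial segments of the columns. The incidence matrix of a union of two laminar families is totally unimodular~\cite[Chapter~41]{schrijver}, so the vertices of the polytope are ordinary questions. Find a vertex $\xi'$ that minimizes $\langle n^\xi,n^{\xi'}\rangle$. Then
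\begin{align}
Q(\xi')-Q(\xi)=\langle n^\xi,n^{\xi'}-n^\xi\rangle+\tfrac12\|n^{\xi'}-n^\xi\|^2\leq\tfrac12\|n^{\xi'}-n^\xi\|^2 .
\end{align}
Let $d_a(\tau)=\sum_{i:p_i\geq\tau}(\xi'_{i,a}-\xi_{i,a})$. We have $|d_a|\leq1$, and $d_a(\tau)=0$ for $\tau>p_{h+1}$ because the first $h$ rows of $\xi$ are integral. Omitting the terms with $W(y|a)=0$ and applying the Cauchy--Schwarz inequality,
\begin{align}
\|n^{\xi'}-n^\xi\|^2&=\sum_y\int_0^\infty\Big(\sum_ad_a\big(t/W(y|a)\big)\Big)^2dt\\
&\leq q\sum_y\sum_aW(y|a)\int_0^\infty d_a(\tau)^2\,d\tau\ \leq\ q^2p_{h+1} .
\end{align}
Finally, $p_{h+1}\leq1/(h+1)$ since the prior is sorted.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\xi$ minimize $Q$, and draw the answers independently with $\Pr(\phi(i)=a)=\xi_{i,a}$. Then $n_y(t)$ is a sum of independent indicators with mean $n_y^\xi(t)$, so its variance is at most $n_y^\xi(t)$. Hence
\begin{align}
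\Expt\,\guess_\phi\leq Q(\xi)+\frac12\sum_y\int_0^\infty n^\xi_y(t)\,dt=Q(\xi)+\frac12\leq\guess_{\opt}+\frac12 .
\end{align}
By~\eqref{eq:pairs}, conditional expectations of $\guess_\phi$ can be computed in polynomial time. We may therefore fix the answers one at a time without increasing the expectation.
\end{proof}

For (iii) we use the Label Cover problem. An instance consists of a simple bipartite graph on $U\cup V$, regular on each side, label sets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_{uv}:\Sigma_U\to\Sigma_V$ for each edge. A labeling $\ell$ of the vertices satisfies the edge $uv$ if $\pi_{uv}(\ell(u))=\ell(v)$.

\begin{lemma}[Label Cover~\cite{ALMSS,raz,feige}]\label{lem:LC}
For every $0<\eta<1$ it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a fraction $\eta$ of them. This holds with the degrees and the label sets bounded in terms of $\eta$ alone.
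\end{lemma}

\begin{proof}[Proof of (iii)]
Choose $K\geq6$ and $\eta$ with $3/K+K^2\eta\leq\varepsilon$, and take an instance as in Lemma~\ref{lem:LC}. Let $\m{A}=U\times\Sigma_U$. An output is a pair $(v,g)$, where $v\in V$ and $g$ maps $\Sigma_V$ to the neighbors of $v$. There are $O(|V|)$ outputs. On input $(u,\ell)$ the output is uniform on
\begin{align}
S_{u,\ell}\dfn\{(v,g):\ uv\text{ is an edge and }g(\pi_{uv}(\ell))=u\} .
\end{align}
By regularity this set contains a fraction $1/|U|$ of all outputs. Let $X$ be uniform on $N=|U|$ symbols. Given $\phi$, draw $(v,g)$ uniformly, and let $Z$ be the number of symbols $i$ with $(v,g)\in S_{\phi(i)}$. Then $\Expt Z=1$, and~\eqref{eq:quad} becomes
\begin{align}
\guess_\phi=\tfrac12+\tfrac12\Expt Z^2 .
\end{align}
If a labeling $\ell$ satisfies all edges, use the $N$ answers $(u,\ell(u))$. An output $(v,g)$ lies in $S_{u,\ell(u)}$ exactly when $u=g(\ell(v))$. Thus $Z=1$ always, and $\guess_{\opt}=1$.

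Suppose now that no labeling satisfies more than a fraction $\eta$ of the edges, and fix any $\phi$. Let $\Lambda_u$ be the multiset of labels $\ell$ occurring in the answers $\phi(i)=(u,\ell)$. Call $u$ \emph{light} if $|\Lambda_u|\leq K$. Condition on $v$. Then $Z=\sum_{r\in\Sigma_V}Z_r$, where $Z_r$ counts the $\ell\in\Lambda_{g(r)}$ with $\pi_{g(r)v}(\ell)=r$. The $Z_r$ are independent, since the values $g(r)$ are. The mean $z_v=\Expt[Z|v]$ is the average of $|\Lambda_u|$ over the neighbors of $v$. Put $b_{v,r}=\Expt[Z_r\ind(g(r)\text{ is light})\,|\,v]$. We claim that
\begin{align}\label{eq:second}
\Expt[Z^2|v]\geq(3-6/K)\,z_v-1-2\sum_rb_{v,r}^2 .
\end{align}
If $z_v>3$, this follows from $\Expt[Z^2|v]\geq z_v^2$. If $z_v\leq3$, at most a fraction $3/K$ of the neighbors of $v$ are not light. The Cauchy--Schwarz inequality then gives $\Expt[Z_r|v]^2\leq2b_{v,r}^2+(6/K)\,\Expt[Z_r^2|v]$. Since $Z_r^2\geq Z_r$,
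\begin{align}
\Var(Z_r|v)\geq(1-6/K)\,\Expt[Z_r|v]-2b_{v,r}^2 .
\end{align}
Summing over $r$ and adding $z_v^2\geq2z_v-1$ proves~\eqref{eq:second}.

Label each $v$ by an $r$ that maximizes $b_{v,r}$. Label each $u$ by a uniformly random member of $\Lambda_u$, or arbitrarily if $\Lambda_u$ is empty. The expected fraction of satisfied edges is at least $\Expt_v[\max_rb_{v,r}]/K$, so $\Expt_v[\max_rb_{v,r}]\leq K\eta$. Also $\sum_rb_{v,r}\leq K$, and therefore $\Expt_v\sum_rb_{v,r}^2\leq K^2\eta$. Averaging~\eqref{eq:second} over $v$ gives $\Expt Z^2\geq2-6/K-2K^2\eta$. Hence $\guess_\phi\geq\frac32-\varepsilon$.
\end{proof}

\section{Additional Results}\label{sec:additional}

\subsection{Suboptimality of the Zigzag on Asymmetric Channels}
Let $q=2$. Deleting impossible outputs, and merging outputs that have the same likelihood ratio, changes no $\guess^f_\phi$. We assume this has been done. Call $W$ \emph{symmetric} if some permutation of the outputs exchanges its two rows.

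\begin{theorem}[the zigzag needs symmetry]\label{thm:zigzag}
If $W$ is symmetric, the zigzag is optimal for every prior and every cost. Otherwise there is a constant $c>0$ such that, for all large even $N$ and every $\phi:[N]\to\{0,1\}$, some prior $p_1\geq\cdots\geq p_N$ has $\guess_\phi\geq\guess_{\opt}+cN$.
\end{theorem}

For the binary symmetric channel the first statement is the main theorem of~\cite{AST}. For the second we need the following lemma, proved in the appendix.

\begin{lemma}\label{lem:B}
Let $B(r,s)\dfn\sum_y\min\{rW(y|0),sW(y|1)\}$. If $B(r,s)=B(s,r)$ for all $r,s>0$, then $W$ is symmetric.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
If $W$ is symmetric, $R(\xi)$ is unchanged when the two columns of $\xi$ are exchanged. By convexity the matrix with all entries $1/2$ is a minimizer. Theorem~\ref{thm:binary} with $x_i=i/2$ and $u=1/2$ gives the zigzag.

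Suppose that $W$ is not symmetric. Then its rows differ, so $\kappa=1-B(1,1)>0$. Let $N=2m$. For $r\geq s\geq0$ with $r>0$, take the prior proportional to $r$ on the first $m$ symbols and to $s$ on the rest. Let $\alpha$ and $\beta$ be the fractions of the two halves on which $\phi=1$. By~\eqref{eq:pairs}, compared with a constant question, $\phi$ saves $\frac{m}{r+s}\Psi_{r,s}(\alpha,\beta)$ guesses, where
\begin{align}
\Psi_{r,s}(\alpha,\beta)={}&\kappa r\alpha(1-\alpha)+\kappa s\beta(1-\beta)\nonumber\\
&+(1-\alpha)\beta\,(s-B(r,s))+\alpha(1-\beta)(s-B(s,r)) .
\end{align}
In particular, $\Psi_{1,0}=\kappa\alpha(1-\alpha)$ and $\Psi_{1,1}=\kappa(\alpha+\beta)(2-\alpha-\beta)$. Their only common maximizer on $[0,1]^2$ is $(\frac12,\frac12)$. By Lemma~\ref{lem:B} there are $r>s>0$ with
\begin{align}
\partial_\alpha\Psi_{r,s}(\tfrac12,\tfrac12)=\tfrac12\left(B(r,s)-B(s,r)\right)\neq0 .
\end{align}
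So these three polynomials have no common maximizer. By compactness, at every point of $[0,1]^2$ one of them falls short of its maximum by at least a fixed positive amount. Each maximum is approached within $O(1/m)$ by an actual question, which proves the claim.
\end{proof}

\subsection{Several Questions}
Several questions can be regarded as one question with more answers. This gives one negative and one positive consequence.

\begin{corollary}
Suppose that Bob must choose two yes/no questions in advance, to be answered by independent oracles who lie with probabilities $1/3$ and $1/4$. For any strictly increasing cost, finding an optimal pair is NP-hard.
\end{corollary}
\begin{proof}
The noise is additive on $\mathbb{Z}_2^2$, with probabilities proportional to $6,3,2,1$ at $00,10,01,11$. The ratio $2$ occurs only with the difference $10$, the ratio $3$ only with $01$, and the ratios $6$ and $3/2$ only with $11$. So (G1) holds. Since $\log2/\log3$ is irrational, (G2) holds as well.
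\end{proof}

\begin{corollary}
Fix a memoryless channel, a number $k$ of questions and $\varepsilon>0$. Given a prior, one can find in polynomial time an adaptive strategy with $k$ questions whose expected guessing time is within $\varepsilon$ of the best such strategy.
\end{corollary}
\begin{proof}
An adaptive strategy is the same as an assignment, to each symbol, of a sequence of maps $a_j:\m{Y}^{j-1}\to\m{A}$, $1\leq j\leq k$. It is thus a single question for the channel $\prod_jW(y_j|a_j(y_1,\ldots,y_{j-1}))$, which has a fixed number of inputs. Apply Theorem~\ref{thm:approx}(i).
\end{proof}

\section{Discussion}
The optimality of the zigzag has two separate causes. For every binary-input channel, the guessing cost is a sum of convex functions of differences of partial sums, so a fractional question can be rounded without loss. Symmetry then serves only to identify the fractional optimum. With three answers the lossless rounding fails, although for the expected guessing time the loss can be kept proportional to the largest probability that is rounded.

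Our classification is by the number of answers, and it does not decide every individual channel. Exact optimization remains open for general fixed non-additive channels with $q\geq3$, and for degenerate additive noises such as ternary noise with two unequal positive probabilities. The priors in Theorem~\ref{thm:hard} contain exponentially small probabilities, and we have not shown hardness for priors written in unary. Finally, Theorem~\ref{thm:approx} concerns the expected guessing time only. It would be interesting to know the corresponding thresholds for other moments.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Every planar graph has a visibility representation, computable in polynomial time~\cite{RT,TT}. In it, the vertices are pairwise disjoint closed horizontal segments. Each edge is a closed vertical segment that joins the segments of its endpoints and meets no other vertex segment. Number the vertices by height and order the edges by abscissa, breaking ties arbitrarily. Suppose that a vertex strictly between $\alpha$ and $\beta$ belongs to an edge before $\{\alpha,\beta\}$ and to an edge after it. Then its segment covers the abscissa of $\{\alpha,\beta\}$, at a height weakly between those of $\alpha$ and $\beta$. So it meets the segment of that edge, a contradiction.
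\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
The function $r\mapsto B(r,1)$ is piecewise linear on $(0,\infty)$. For each output with $W(y|0),W(y|1)>0$, its slope drops by $W(y|0)$ at the point $W(y|1)/W(y|0)$. These points are distinct, and there are no other changes of slope. Hence $B$ determines all the columns of $W$ that have two positive entries. There is at most one further column of the form $(a,0)$ and at most one of the form $(0,b)$, and these are determined by the row sums. So $B$ determines the set of columns of $W$. Exchanging the rows of $W$ replaces $B(r,s)$ by $B(s,r)$. If these functions coincide, the exchange only permutes the columns.
\end{proof}

\end{document}
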